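# T-dual branes of arbitrary rank and flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sisák constructed T-duals of rank one branes with invariant curvature on affine torus bundles with torsion Chern classes and flat gerbes. We remove the restrictions on the Chern classes, the $H$-flux and the rank, and prove that T-duality is an involutive equivalence of categories of branes. The dual brane is twisted by the second Stiefel–Whitney class of a flat symplectic bundle on the base. An example shows that this twist cannot be omitted, even for a line bundle and trivial gerbes. The equivalence exchanges $BAA$ and $BBB$-branes, computes relative Fourier–Mukai transforms, and lifts the T-duality isomorphism of twisted K-theory.

## 1. Introduction

T-duality relates two torus bundles over a common base, each carrying a gerbe. Its effect on the backgrounds is well understood. It identifies twisted cohomology and twisted K-theory [BEM, Ba], and it identifies invariant generalized geometries [CG, DMS]. It should also identify the branes themselves, that is, submanifolds carrying twisted bundles with connection. For algebraic integrable systems this is the semi-flat form of the exchange of $BAA$ and $BBB$-branes predicted by Kapustin and Witten [KW].

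Transforms of branes that are flat on the torus fibres were constructed in [AP, BMP, GJK]. Chan, Leung and Zhang [CLZ] used a fibrewise Dirac operator to treat projectively flat branes on torus bundles with a section. More recently, Chan, Leung, Li, Suen and Yau [CLLSY] transformed rank one space-filling $A$-branes, together with their endomorphism algebras, on Lagrangian fibrations with a Lagrangian section.

Sisák [Si] was able to dispense with the section. Her main theorem [Si, §7.3.3] concerns rank one branes with invariant curvature, when both Chern classes are torsion and both gerbes are flat. In higher rank she produces dual pairs from given pairs of generalized branes [Si, §7.4]. She leaves open the case of non-zero $H$-flux, including the integrability of the distribution on which her construction rests [Si, Chapter 8].

We treat all T-dual pairs and all ranks. A *brane* is an affine torus subbundle $S$ with a gerbe module $E$ whose curvature is scalar and invariant after contraction with vertical vectors (Definition 2.4). The module need not be projectively flat. Let $\omega$ be its curvature along the fibres, $N=\ker\omega$, and $W$ the quotient of the vertical bundle of $S$ by $N$. Then $W$ is a flat symplectic bundle. Let $d_\omega\in\mathbb Q_{>0}$ be the absolute value of the Pfaffian of $\omega$ on the lattice of $W$.

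**Theorem A** (Theorem 3.4). *Let $(M,\mathcal G)$ and $(\hat M,\hat{\mathcal G})$ be a T-dual pair, with arbitrary Chern classes and $H$-flux. Every brane $(S,E)$ on $M$ has a canonical dual brane $(\hat S,\hat E)$ on $\hat M$. Here $\hat E$ has rank $d_\omega\operatorname{rk}E$ and is a module over $\hat{\mathcal G}$ twisted by $w_2(W)$. Dualizing twice returns $(S,E)$, and for fixed fibrewise data the construction is an equivalence of categories.*

**Theorem B** (Section 4). *This equivalence has the following properties.*

1. *It lifts T-duality in generalized geometry. In particular it exchanges $BAA$ and $BBB$-branes of every rank for semi-flat hyperkähler structures.*
2. *It extends to smooth morphisms that are parallel along $N$, and takes their Moyal product to composition.*
3. *For holomorphic branes it is the relative Fourier–Mukai transform, up to a shift and a twisted line bundle from the base.*
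4. *It takes the charge of an oriented Freed–Witten brane to the T-dual charge in twisted K-theory.*

Neither the twist nor the invariance can be dropped.

**Theorem C** (Section 5). *There is a line bundle with invariant curvature on a $T^6$-bundle with a section and trivial gerbe whose local duals do not glue to a vector bundle with connection. Moreover, a generalized brane with compact connected fibres has a T-dual only if it is invariant.*

The first statement shows that part 3 of the main theorem of [Si] has to be corrected by the twist in Theorem A.

Our method is to let the Heisenberg group of $W$ act on sections along a fibre and to take the multiplicity space as the fibre of $\hat E$. This description of theta functions is classical [MNN], and an algebraic analogue of the resulting duality appears in [Po]. Half-form quantization of the fibres is used to construct mirror branes in [CLLSY], and the appearance of the Moyal product in Theorem B(2) extends the main theorem of that paper. The distribution $\Delta$ that defines the dual connection is Sisák's, following [GJK]. We do not need its leaves to close up globally. The example in Theorem C uses Meyer's signature theorem [Me]; the relation between the signature modulo 8 and projective representations of dimension $2^g$ is studied in [BCRR].

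**Organization of the paper.** Section 2 defines T-dual pairs and branes. Section 3 constructs the dual on a torus, over a contractible base, and then in general. Section 4 proves Theorem B and Section 5 proves Theorem C. Section 6 records what remains open.

## 2. Affine torus bundles, gerbes and branes

In this section we fix the setting and show that every topological T-dual pair fits into it.

Complex vector bundles are Hermitian and carry unitary connections, and their isomorphisms are unitary and parallel. The curvature of $E$ is written $2\pi iF(E)$.

An affine torus bundle $M\to B$ has a lattice $\Gamma$ and a flat vertical bundle $V=\Gamma\otimes\mathbb R$. A flat local section of $V$ is a vertical vector field whose flow is a translation. Forms and vector fields preserved by these flows are called *invariant*. We usually omit pullbacks from the notation.

### 2.1. T-dual pairs

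**Definition 2.1.** A *T-dual pair* consists of affine torus bundles $M,\hat M\to B$ with lattices $\Gamma,\Gamma^\vee$, an open cover $\{U_i\}$ of $B$, and the following data.

1. A gerbe $\mathcal G$ on $M$: line bundles $L_{ij}$ on $M|_{U_{ij}}$, associative isomorphisms $L_{ij}\otimes L_{jk}\cong L_{ik}$, and invariant two-forms $\beta_i$ with $F(L_{ij})=\beta_j-\beta_i$.
2. A gerbe $\hat{\mathcal G}=(\hat L_{ij},\hat\beta_i)$ of the same kind on $\hat M$.
3. Line bundles $\mathcal P_i$ on $(M\times_B\hat M)|_{U_i}$ and isomorphisms $\mathcal P_i\otimes L_{ij}\cong\hat L_{ij}\otimes\mathcal P_j$ compatible with the gerbe products. The forms $P_i=F(\mathcal P_i)$ are invariant, and on $V\oplus V^*$ they are given by
$$P_i\big((v,\xi),(v',\xi')\big)=\xi(v')-\xi'(v).\tag{2.1}$$

The forms $H=d\beta_i$, $\hat H=d\hat\beta_i$ and $P=P_i+\hat\beta_i-\beta_i$ are global, and $dP=\hat H-H$. By (2.1), the bundles $L_{ij}$ and $\hat L_{ij}$ are flat on the fibres. Replacing $\mathcal P_i$ by $\mathcal P_i^{-1}$ exchanges the two sides.

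A topological T-dual pair of ungraded gerbes in the sense of [Ba] gives these data without connections. Indeed, one trivializes the gerbes over contractible $U_i$ and adjusts the trivializations by line bundles, so that $\mathcal P_i$ has the class (2.1) on the fibres. For oriented $V$, Baraglia's lifting gerbe of $V$ is absorbed into our $\hat{\mathcal G}$. The next lemma shows that the connections impose no further condition. Compare [Wa] for principal bundles.

**Lemma 2.2.** *Such topological data admit connections and forms $\beta_i,\hat\beta_i$ as in Definition 2.1.*

*Proof.* A partition of unity on $B$ gives compatible connections and forms $\beta_i,\hat\beta_i$, possibly not invariant. Choose a metric $g$ on $V$. In a flat frame $(v_a)$ put $\delta=\sum g^{ab}\iota_{v_a}\mathcal L_{v_b}$; this does not depend on the frame. Then
$$\square=d\delta+\delta d=\sum g^{ab}\mathcal L_{v_a}\mathcal L_{v_b}+\sum dg^{ab}\wedge\iota_{v_a}\mathcal L_{v_b}.$$
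Let $\mathrm{Av}$ denote averaging along the fibres. The first sum is invertible on $\ker\mathrm{Av}$. The second sum commutes with the first and is nilpotent. Hence $\kappa=\delta\,\square^{-1}(1-\mathrm{Av})$ is defined, is local over $B$, and satisfies $d\kappa+\kappa d=1-\mathrm{Av}$.

Use $g^{-1}$ on $\hat M$ and $g\oplus g^{-1}$ on $M\times_B\hat M$, so that $\kappa$ commutes with both pullbacks. Replace each connection $\nabla$ of curvature $2\pi iF$ by $\nabla-2\pi i\kappa F$, and average the $\beta_i$ and $\hat\beta_i$. By linearity all isomorphisms remain parallel, and each $F$ is replaced by $\mathrm{Av}\,F$. ∎

### 2.2. Branes

Fix a connected manifold $C$ and a smooth map $C\to B$. Pull the pair back to $C$, keep the same notation, and refine to a good cover. Allowing arbitrary maps accommodates submanifolds of $B$ and multisections.

Let $S\subset M$ be an affine torus subbundle over $C$, with primitive lattice $\Gamma_S\subset\Gamma$ and vertical bundle $V_S$. Let $a=(a_{ijk})$ be a cocycle of constants in $U(1)$. An *$a$-twisted $\mathcal G$-module* $E$ on $S$ consists of bundles $E_i$ on $S|_{U_i}$ and isomorphisms $L_{ij}\otimes E_j\to E_i$ that satisfy the cocycle condition up to the factor $a_{ijk}$. Its curvature $F_E=F(E_i)+\beta_i$ is globally defined.

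For a flat section $v$ of $V_S$, let $R(v)=\exp\nabla_v$ be the operator on sections given by parallel transport along the flow of $v$. For $\lambda\in\Gamma_S$ the operator $h_\lambda=R(\lambda)$ is a bundle automorphism, the inverse of the holonomy along $\lambda$.

**Lemma 2.3.** *Suppose that $F(E_i)(\lambda,X)$ is parallel along the fibres for every invariant vector field $X$. Then*
$$\nabla h_\lambda=-2\pi i\,(\iota_\lambda F(E_i))\,h_\lambda.\tag{2.2}$$

*Proof.* Since $[X,\lambda]=0$, we have $[\nabla_X,\nabla_\lambda]=-2\pi iF(E_i)(\lambda,X)$. This commutes with $\nabla_\lambda$, so we may exponentiate. ∎

**Definition 2.4.** An *$a$-twisted brane* is a pair $(S,E)$ as above, with $E\neq0$, satisfying two conditions.

* **(B1)** For each flat section $v$ of $V_S$, the form $\iota_vF(E_i)$ is an invariant scalar one-form.
* **(B2)** Let $\omega$ be the restriction of $F(E_i)$ to $V_S$, and $N=\ker\omega$. Then $h_\lambda$ is scalar for all $\lambda\in\Gamma_N:=\Gamma_S\cap N$.

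A *morphism* between branes with the same support is a parallel map of modules. There are no non-zero morphisms between branes with different supports.

Every rank one module with invariant curvature is a brane. Condition (B2) is only a normalization, which can always be achieved on a finite cover of $C$ (Proposition 5.3).

Write $F(E_i)=f_i+F_0$ with $f_i$ scalar and $F_0$ trace-free, and put $F=f_i+\beta_i$. Then $dF=H|_S$. The form $\mathcal L_vf_i=d\iota_vf_i$ is invariant and has average zero, so $f_i$ is invariant. By (B1), $F_0$ vanishes on vertical vectors. The Bianchi identity then shows that for $X,X'\in T_bC$ the endomorphism $F_0(X,X')$ of $E_i|_{S_b}$ is parallel.

The form $\omega$ is flat, is independent of $i$, and is rational, since $(\operatorname{rk}E)\,\omega$ is the curvature of $\det E_i$ on a fibre. Thus $T_N=N/\Gamma_N$ is a bundle of tori, and $W=V_S/N$ is a flat symplectic bundle of rank $2r$ with lattice $\Gamma_W=\Gamma_S/\Gamma_N$. We set
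$$d_\omega=\Big|\int_{W_b/\Gamma_W}\omega^r/r!\Big|,$$
so that $d_\omega=1$ if $W=0$. We call $(V_S,\omega)$ the *type* of the brane.

## 3. T-duality for bundles with connections

We first find the support of the dual and the distribution $\Delta$. We then construct the dual bundle over a single point, over a contractible base, and globally.

Throughout, $(S,E)$ is an $a$-twisted brane. On $S\times_C\hat M$ put
$$\mathcal E_i=E_i\otimes\mathcal P_i,\qquad \Omega_i=f_i+P_i.$$
The gluing maps of $E$ and $\mathcal P$ give isomorphisms $\varphi_{ij}:\hat L_{ij}\otimes\mathcal E_j\to\mathcal E_i$. For $v\in V_S$ the one-form $\iota_v\Omega_i=\iota_v(F+P)$ does not depend on $i$.

### 3.1. The dual support and the integrability of $\Delta$

**Lemma 3.1.**

1. *The set $\hat S$ of points $\hat x\in\hat M$ for which $\mathcal E_i|_{S_b\times\{\hat x\}}$ has trivial holonomy along $T_N$ is an affine torus subbundle over $C$, with $V_{\hat S}=\operatorname{Ann}N$. Here $b\in C$ is the image of $\hat x$.*
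2. *On $Y=S\times_C\hat S$ there is a closed invariant $W$-valued one-form $\theta$ with $\omega(\theta X,v)=\Omega_i(X,v)$ for all $v\in V_S$. The distribution $\Delta=\ker\theta$ is integrable and surjects onto both $TS$ and $T\hat S$.*
3. *There are closed invariant two-forms $\hat f_i$ on $\hat S|_{U_i}$ such that on $Y$*
$$f_i+P_i-\hat f_i=\theta^*\omega,\qquad\text{where }\ \theta^*\omega(X,X')=\omega(\theta X,\theta X').\tag{3.1}$$
4. *The restriction $\hat\omega$ of $\hat f_i$ to $V_{\hat S}$ has kernel $\hat N=\operatorname{Ann}V_S$. The map $\theta$ identifies $(V_{\hat S}/\hat N,\hat\omega)$ with $(W,-\omega)$, and $d_{\hat\omega}=d_\omega^{-1}$.*

*Proof.* (1) For $n\in\Gamma_N$, the automorphism $h_n$ of $\mathcal E_i$ is scalar by (B2). It is multiplicative in $n$ and independent of $i$. So $h_n=e^{2\pi i\eta(n)}$ for a map $\eta$ with values in $N^*/\Gamma_N^\vee$. By (2.2),
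$$d\eta(n)=-\iota_n\Omega_i.\tag{3.2}$$
This form vanishes on $V_S$, so $\eta$ is defined on $\hat M$. By (2.1), its value on $\xi\in V^*$ is $\xi(n)$. Hence $\eta$ is fibrewise affine, and its linear part is the restriction $V^*\to N^*$. Since $\Gamma^\vee\to\Gamma_N^\vee$ is onto, $\hat S=\eta^{-1}(0)$ has non-empty connected fibres modelled on $\operatorname{Ann}N$.

(2) By (3.2), $\iota_n\Omega_i$ vanishes on $TY$ for $n\in N$, so $\theta$ is well defined. For flat $v$ we have $d\iota_v\Omega_i=\mathcal L_v\Omega_i=0$. Thus $\theta$ is closed. On vertical vectors,
$$\theta(v)=[v]\quad(v\in V_S),\qquad \omega(\theta\xi,v)=\xi(v)\quad(\xi\in V_{\hat S}).\tag{3.3}$$
So $\theta$ maps each of $V_S$ and $V_{\hat S}$ onto $W$. Therefore $\Delta$ has constant rank, is integrable, and satisfies $\Delta+V_S=\Delta+V_{\hat S}=TY$.

(3) The form $\Omega_i-\theta^*\omega$ is closed and invariant, and its contraction with $V_S$ vanishes. Hence it descends to $\hat S$.

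(4) The form $\Omega_i$ vanishes on pairs of vectors in $V_{\hat S}$, so $\hat\omega=-\theta^*\omega$ there. By (3.3), $\theta|_{V_{\hat S}}$ has kernel $\operatorname{Ann}V_S$. Since $\Gamma_S$ is primitive, $\theta$ maps the lattice of $\hat S$ onto the symplectic dual of $\Gamma_W$, which has covolume $d_\omega^{-1}$. ∎

**Remark.** The integrability argument needs no bundle. For any invariant generalized brane $(S,F)$ with $dF=H|_S$, we have $d\iota_v(F+P)=-\iota_v\hat H=0$ on $S\times_C\hat M$. So the common kernel of the forms $\iota_v(F+P)$ is integrable for every $H$-flux. This answers the question in [Si, Chapter 8].

### 3.2. On a torus

We use the following facts from [Fo, Chapters 1 and 4]. Let $(W_0,\omega_0)$ be a symplectic vector space.

* **Stone–von Neumann theorem.** Up to isomorphism there is a unique irreducible strongly continuous family of unitary operators $\rho(w)$, $w\in W_0$, on a Hilbert space $\mathfrak F$ such that $\rho(w)\rho(w')=e^{\pi i\omega_0(w,w')}\rho(w+w')$. Every strongly continuous unitary family satisfying this relation is a multiple of it.
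* **Smooth vectors.** These form a Schwartz space $\mathfrak S$, on which we denote the generators by $\dot\rho(w)$. If $J$ is a complex structure for which $-\omega_0$ is Kähler, the vectors killed by $\dot\rho(W_0^{0,1})$ form a line. A unit vector $\psi_0$ in this line generates a dense subspace of $\mathfrak S$ under $\dot\rho$.
* **Weil representation.** The metaplectic double cover of $Sp(W_0)$ has a unitary representation $\mu$ on $\mathfrak F$ with $\mu(\tilde g)\rho(w)\mu(\tilde g)^{-1}=\rho(gw)$. It preserves $\mathfrak S$, and the non-trivial element over the identity acts as $-1$.

Choose flat symplectic frames $\sigma_i:W_0\to W|_{U_i}$, and use them to identify $W$ with $W_0$ locally. Fix $\hat x\in\hat S_b$ with $b\in U_i$, and give all torus fibres total volume one. Let $\mathcal H_{\hat x}$ be the space of $L^2$ sections of $\mathcal E_i|_{S_b\times\{\hat x\}}$ that are fixed by $R(N)$.

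Since $[\nabla_v,\nabla_{v'}]=2\pi i\,\omega(v,v')$, the operators $R(w)$, $w\in W_b$, act on $\mathcal H_{\hat x}$ and satisfy the same relation as $\rho$. Define
$$\hat E_{i,\hat x}=\{e:\mathfrak F\to\mathcal H_{\hat x}\ \text{bounded}\mid e\rho(w)=R(w)e\ \text{ for all } w\},$$
with the inner product $\langle e,e'\rangle=\langle e\psi_0,e'\psi_0\rangle$.

**Lemma 3.2.** *The space $\hat E_{i,\hat x}$ has dimension $d_\omega\operatorname{rk}E$. Evaluation $\hat E_{i,\hat x}\otimes\mathfrak F\to\mathcal H_{\hat x}$ is unitary, and it identifies $\hat E_{i,\hat x}\otimes\mathfrak S$ with the smooth sections in $\mathcal H_{\hat x}$.*

*Proof.* Unitarity is the Stone–von Neumann theorem. By Sobolev's lemma, the smooth vectors of $\mathcal H_{\hat x}$ are its smooth sections.

By the definition of $\hat S$, the bundle $\mathcal E_i$ descends with its connection to the torus $S_b/T_N$. Give this torus the complex structure $J$. Then $e\mapsto e\psi_0$ identifies $\hat E_{i,\hat x}$ with the space of holomorphic sections. The bundle has positive scalar curvature form and Chern character $(\operatorname{rk}E)e^{-\omega}$. Nakano vanishing and Riemann–Roch give the dimension. ∎

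### 3.3. Over a contractible base

For $\psi\in\mathfrak S$ and $(x,\hat x)\in Y|_{U_i}$, define
$$\Theta_\psi(x,\hat x):\hat E_{i,\hat x}\to\mathcal E_{i,(x,\hat x)},\qquad e\mapsto(e\psi)(x).$$
An element $e$ is determined by the values $\Theta_\psi(x,\hat x)e$, $x\in S_b$, for any one $\psi\neq0$.

**Proposition 3.3.** *The spaces $\hat E_{i,\hat x}$ form a bundle $\hat E_i$ on $\hat S|_{U_i}$, with a unique connection for which each $\Theta_\psi$ is smooth and*
$$\nabla_X\Theta_\psi=\Theta_{\dot\rho(\theta X)\psi}\qquad(X\in TY).\tag{3.4}$$
*Its curvature is $\hat f_i+\hat F_0$. Here $\hat F_0$ is the trace-free form, vanishing on vertical vectors, given by $\hat F_0(X,X')e=F_0(X,X')\circ e$ for $X,X'\in TC$.*

*Proof.* Choose an invariant complement $\Delta'$ of $N$ in $\Delta$. It is a connection on the torus bundle $Y\to\hat S$. Lifting a path in $\hat S$ gives affine isomorphisms between the fibres, whose linear part is the flat identification of $V_S$. Parallel transport in $\mathcal E_i$ covers these isomorphisms.

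For $X\in\Delta$ and $v\in V_S$ we have $F(\mathcal E_i)(X,v)=\Omega_i(X,v)=0$. So this transport commutes with every $\nabla_v$. It therefore gives unitary maps between the spaces $\hat E_{i,\hat x}$ along the path.

Transport along radial paths gives local trivializations in which all $\Theta_\psi$ are smooth. A section $e$ is smooth in such a trivialization exactly when $\Theta_{\psi_0}e$ is smooth, so the trivializations are compatible. Differentiating the transport gives a unitary connection with $\nabla_X\Theta_\psi=0$ for $X\in\Delta'$. For $X\in V_S$, equation (3.4) is the intertwining property of $e$. Since $TY=\Delta'+V_S$, this proves (3.4). That equation determines the connection.

Since $\Theta_\psi$ is parallel along the integrable distribution $\Delta$, we have
$$\Theta_\psi\, F(\hat E_i)(X,X')=(\Omega_i+F_0)(X,X')\,\Theta_\psi\qquad(X,X'\in\Delta).$$
By (3.1), $\Omega_i=\hat f_i$ on $\Delta$, which gives the curvature formula. Finally, apply Lemma 3.2 to each eigenbundle of $F_0(X,X')$ on $S_b$. This gives $\operatorname{tr}\hat F_0=d_\omega\operatorname{tr}F_0=0$. ∎

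### 3.4. Main theorem on a general base

Lift the constant matrices $g_{ij}=\sigma_i^{-1}\sigma_j$ to metaplectic elements $\tilde g_{ij}$, and write
$$\tilde g_{ij}\tilde g_{jk}=\epsilon_{ijk}\tilde g_{ik},\qquad\epsilon_{ijk}=\pm1.$$
The metaplectic and spin covers restrict to the same double cover of $U(r)$, so $\epsilon$ represents $w_2(W)$. Glue the bundles $\hat E_i$ by
$$\hat L_{ij}\otimes\hat E_j\to\hat E_i,\qquad e\mapsto\varphi_{ij}\circ e\circ\mu(\tilde g_{ij})^{-1}.\tag{3.5}$$
Other choices of frames and lifts change $\epsilon$ by a coboundary, and change $\hat E$ by the corresponding identification.

**Theorem 3.4.** *Let $(M,\mathcal G)$ and $(\hat M,\hat{\mathcal G})$ be a T-dual pair, and let $(S,E)$ be an $a$-twisted brane of type $(V_S,\omega)$.*

1. *The pair $(\hat S,\hat E)$ is an $a\epsilon$-twisted brane on $\hat M$, of type $(\operatorname{Ann}N,\hat\omega)$ and rank $d_\omega\operatorname{rk}E$.*
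2. *The scalar parts of the curvatures satisfy $F+P-\hat F=\theta^*\omega$ on $Y$. The module $\hat E$ is projectively flat if and only if $E$ is.*
3. *The dual of $(\hat S,\hat E)$ with respect to $\mathcal P^{-1}$ is naturally isomorphic to $(S,E)$.*
4. *The construction is an equivalence from the category of $a$-twisted branes of type $(V_S,\omega)$ on $M$ to the category of $a\epsilon$-twisted branes of type $(\operatorname{Ann}N,\hat\omega)$ on $\hat M$.*

*Proof of (1) and (2).* The maps (3.5) are unitary. They are parallel because $\varphi_{ij}$ is parallel and $\tilde g_{ij}$ is constant. They satisfy the cocycle condition up to $a_{ijk}\epsilon_{ijk}$. Proposition 3.3 gives (B1), and together with (3.1) and Lemma 3.2 it gives (2) and the rank.

To prove (B2), let $\xi\in\Gamma^\vee\cap\hat N$. By (3.3), the loop $t\mapsto(x,\hat x+t\xi)$ is tangent to $\Delta$, so $\Theta_\psi$ is parallel along it. Hence $\Theta_\psi h_\xi=c\,\Theta_\psi$, where $h_\xi$ acts on $\hat E_i$ and $c$ is the corresponding scalar for $\mathcal P_i$. By (2.2) and $\xi|_{V_S}=0$, the scalar $c$ does not depend on $x\in S_b$. Therefore $h_\xi=c$, which is (B2).

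*Proof of (3).* The equality $h_\xi=c$ also says that $\hat E_i\otimes\mathcal P_i^{-1}$ has trivial holonomy along $\hat N$ at every $x\in S$. So $S$ lies in the support of the double dual. That support has vertical bundle $\operatorname{Ann}\hat N=V_S$, and hence equals $S$.

By (3.1), $\hat f_i-P_i=f_i-\theta^*\omega$. Thus the reverse construction has the same form $\theta$, now with values in $(W,-\omega)$. We perform it using the same frames and lifts and the conjugate representations on $\bar{\mathfrak F}$. Denote the resulting module by $E^{(2)}$ and its evaluation maps by $\hat\Theta_{\bar\psi}$. The module $E^{(2)}$ is $a$-twisted, and its rank is $d_{\hat\omega}d_\omega\operatorname{rk}E=\operatorname{rk}E$.

Regard the adjoint $\Theta_\psi^*$ as a map $E_i\to\hat E_i\otimes\mathcal P_i^{-1}$. It is linear in $\bar\psi$, and by (3.4) it satisfies the same differential equation as $\hat\Theta_{\bar\psi}$. For $s\in E_{i,x}$, the map
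$$\bar\psi\mapsto\Theta^*_\psi(x,\cdot)s$$
is therefore a continuous Lie algebra intertwiner from $\bar{\mathfrak S}$ to the smooth sections on $\hat S_b$ that are parallel along $\hat N$.

By Lemma 3.2, its value at $\bar\psi_0$ is $(\Upsilon s)\bar\psi_0$ for a unique $\Upsilon s\in E^{(2)}_{i,x}$. The vector $\bar\psi_0$ generates a dense subspace, so
$$\hat\Theta_{\bar\psi}\circ\Upsilon=\Theta_\psi^*\qquad\text{for all }\psi\in\mathfrak S.\tag{3.6}$$
This equation shows that $\Upsilon$ is smooth. Differentiating it gives $\hat\Theta_{\bar\psi}\circ\nabla\Upsilon=0$, so $\Upsilon$ is parallel. Both sides of (3.6) transform in the same way under (3.5), so $\Upsilon$ is a morphism $E\to E^{(2)}$.

Let $E'\subset E$ be an eigenbundle of the parallel endomorphism $\Upsilon^*\Upsilon$, with eigenvalue $t$. It is a brane, and $\Theta$ respects the decomposition of $E$ into eigenbundles. Let $\Theta'$ be the evaluation map of $E'$. Integrating its Hilbert–Schmidt norm in the two possible orders gives
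$$t\operatorname{rk}E'=\int_{S_b}\int_{\hat S_b}\|\Theta'_{\psi_0}\|^2=\operatorname{rk}\hat E'=d_\omega\operatorname{rk}E'.$$
So $d_\omega^{-1/2}\Upsilon$ is an isometry. It is an isomorphism because the ranks agree.

*Proof of (4).* If $\phi:E\to E'$ is a non-zero morphism, then $E$ and $E'$ have the same forms $\iota_vf_i$ and the same map $\eta$. They therefore have the same $\hat S$ and $\theta$. Put $\hat\phi(e)=\phi\circ e$. Then $\Theta'_\psi\hat\phi=\phi\,\Theta_\psi$, so $\hat\phi$ is parallel by (3.4).

This defines a functor that preserves adjoints. The same identity for $\phi^*$ gives $\hat\phi\,\Theta_\psi^*=\Theta_\psi'^*\phi$. By (3.6), $\Upsilon$ is natural. Applying (3) on both sides of the pair completes the proof. ∎

## 4. Properties of the dual brane

This section proves the four parts of Theorem B in order.

### 4.1. Generalized geometry

Fix $(x,\hat x)\in M\times_C\hat M$. If $C\subset B$ is a submanifold, tangent vectors and covectors below are taken in the ambient bundles over $B$. The T-duality map of [CG, Ba] is defined by $T(X+\alpha)=\hat X+\hat\alpha$ whenever some $\tilde X$ projects to $X$ and $\hat X$ and satisfies $\alpha+\iota_{\tilde X}P=\hat\alpha$. It is an isomorphism of the Courant algebroids of invariant sections. The generalized tangent bundle of a brane is
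$$\tau=\{X+\alpha\mid X\in TS,\ \alpha|_{TS}=\iota_XF\}.$$

**Proposition 4.1.** *At every point of $Y$ we have $T\tau=\hat\tau$. For $X+\alpha\in\tau$, the vector $\tilde X$ lies in $\Delta$.*

*Proof.* For $v\in V_S$ we have $(F+P)(\tilde X,v)=\hat\alpha(v)=0$. Taking $v\in N$ and using (3.2) shows that $\tilde X\in TY$. Taking general $v$ shows that $\theta\tilde X=0$. By Theorem 3.4(2), on $TY$ we get $\hat\alpha=\iota_{\tilde X}(F+P)=\iota_{\tilde X}\hat F$. Thus $T\tau\subset\hat\tau$, and the ranks are equal. ∎

Let $\mathcal J$ be an invariant generalized complex structure. Following [Gu], call $(S,E)$ a *$\mathcal J$-brane* if $\mathcal J\tau=\tau$ and $F_0$ vanishes on pairs of vectors coming from $\ell=\tau_{\mathbb C}\cap\ker(\mathcal J-i)$. For an ordinary complex structure, this says that $S$ is complex and $F_E$ has type $(1,1)$.

**Corollary 4.2.** *The equivalence of Theorem 3.4 identifies $\mathcal J$-branes with $T\mathcal JT^{-1}$-branes. In particular, consider T-dual algebraic integrable systems with their semi-flat hyperkähler structures and the flat gerbes of [Si, §7.3]. Then it identifies $BAA$-branes with $BBB$-branes, in every rank.*

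*Proof.* The map $T$ takes $\ell$ to $\hat\ell$ and commutes with the projections to $TC$. By Proposition 3.3 and Theorem 3.4(3), $F_0(X,X')=0$ if and only if $\hat F_0(X,X')=0$. For the last statement, [Si, §4.2.2] shows that $T$ takes $(\mathcal J_I,\mathcal J_{\omega_J},\mathcal J_{\omega_K})$ to $(\mathcal J_{\hat I},\mathcal J_{\hat J},\mathcal J_{\hat K})$. ∎

### 4.2. Smooth morphisms

Consider branes $E,E'$ with the same twist, the same supports $S$ and $\hat S$, and the same forms $\iota_vf_i$. Let $\mathcal O(E,E')$ be the space of smooth sections of $\operatorname{Hom}(E,E')$ that are parallel along $N$.

The curvature of $\operatorname{Hom}(E,E')$ vanishes on vertical vectors. Hence, locally over $C$, each $\phi\in\mathcal O(E,E')$ has a Fourier expansion
$$\phi=\sum_w\phi_w,\qquad\nabla_v\phi_w=2\pi i\,\omega(v,w)\,\phi_w.$$
The frequencies $w\in W$ lie in finitely many cosets of a lattice, and they are flat by (2.2). Define the Moyal product by
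$$\phi_w\star\phi'_{w'}=e^{-\pi i\omega(w,w')}\phi_w\phi'_{w'}.$$

**Theorem 4.3.** *There are $C^\infty(C)$-linear isomorphisms $\mathcal O(E,E')\to\mathcal O(\hat E,\hat E')$, $\phi\mapsto\hat\phi$, such that*
$$\widehat{\phi\star\phi'}=\hat\phi\,\hat\phi',\qquad\widehat{\nabla_X\phi}=\nabla_X\hat\phi$$
*for all composable $\phi,\phi'$ and every invariant vector field $X$ in $\Delta$.*

*Proof.* Conjugation by $R(v)$ multiplies both $\phi_w$ and $R(w)$ by $e^{2\pi i\omega(v,w)}$. So $\hat\phi_w(e)=\phi_w\circ e\circ\rho(w)^{-1}$ is an intertwiner, and
$$\phi_w\Theta_\psi=\Theta'_{\rho(w)\psi}\,\hat\phi_w.\tag{4.1}$$
This definition is compatible with (3.5). The product formula follows from the relation for $\rho$. Differentiating (4.1) along $\Delta$ gives the second formula. Applied to vertical vectors of $\Delta$, that formula shows that $\hat\phi_w$ is parallel along $\hat N$ and has frequency $w$ for $\hat\omega$.

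A Fourier series is smooth exactly when its coefficients and all their covariant derivatives along invariant vector fields decay rapidly, locally uniformly over $C$. We have $\|\hat\phi_w\|\le\|\phi_w\|$ in operator norm, and $\Delta$ surjects onto $T\hat S$. Hence $\hat\phi=\sum\hat\phi_w$ is smooth.

Taking adjoints in (4.1) and using (3.6) shows that the reverse transform sends $\hat\phi^*$ to $\phi^*$. The same holds with the two sides exchanged, so the map is bijective. ∎

For a $\mathcal J$-brane, Proposition 4.1 now shows that the transform intertwines the Lie algebroid differentials of $\ell$ and $\hat\ell$, with coefficients in $\mathcal O(E,E)$ and $\mathcal O(\hat E,\hat E)$. If $S=M$ and $N=0$, it is an isomorphism of the full endomorphism complexes. For rank one $A$-branes on Lagrangian fibrations with a section, an isomorphism of this kind is the main theorem of [CLLSY].

### 4.3. Fourier–Mukai transform

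Suppose that $M$ and $\hat M$ are holomorphic torsors under dual families of abelian varieties, and that $L_{ij}$, $\hat L_{ij}$ and $\mathcal P_i$ have curvature of type $(1,1)$. Let $\Phi$ be the relative Fourier–Mukai functor with kernel $\mathcal P$. Let $C\subset B$ be a closed complex submanifold, and let $(S,E)$ be a brane with $S$ complex and $F(E_i)$ of type $(1,1)$. Put $k=\dim_{\mathbb C}N$, and let $s$ be the number of negative eigenvalues of the $(1,1)$-form $-\omega$ on $W$.

**Theorem 4.4.** *There is an $\epsilon$-twisted holomorphic line bundle $\mathcal L$ on $C$, depending only on the type of the brane, such that*
$$\Phi(E)\cong(\hat E\otimes\mathcal L)[-k-s].$$
*Here $E$ and $\hat E\otimes\mathcal L$ are regarded as twisted sheaves supported on $S$ and $\hat S$.*

*Proof.* Since $\Omega_i$ has type $(1,1)$, the subspaces $N$, $T\hat S$ and $\Delta$ are complex, and $\theta$ is complex linear. By Proposition 3.3, $\hat E$ is holomorphic. By flat base change, $\Phi(E)$ is the derived direct image of $\mathcal E$ under the composition
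$$S\times_C\hat M\xrightarrow{q_1}(S/T_N)\times_C\hat M\xrightarrow{q_2}\hat M.$$

On a fibre of $q_1$, the bundle $\mathcal E$ is a sum of copies of the flat line bundle classified by $\eta$. The map $\eta$ is holomorphic, because $(\operatorname{rk}E)\eta$ classifies $\det\mathcal E$. So, locally on the target of $q_1$, $\mathcal E$ is the pullback by the submersion $\eta$ of the Poincaré bundle of $T_N$, tensored with a bundle from the target.

For a family of $k$-dimensional abelian varieties, the derived direct image of the Poincaré bundle is a line bundle on the zero section of the dual family, placed in degree $k$ [Mu]. Together with base change in top degree, this gives
$$Rq_{1*}\mathcal E\cong\bar{\mathcal E}\otimes\Lambda^k(N^{0,1})^*[-k],$$
where $\bar{\mathcal E}$ is the descent of $\mathcal E|_Y$ to $Y/T_N$.

By Lemma 3.2, the Dolbeault complex of $\bar{\mathcal E}$ on the fibre over $\hat x$ is
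$$\hat E_{\hat x}\otimes\big(\mathfrak S\otimes\Lambda^\bullet(W_b^{0,1})^*\big).$$
Diagonalize $\omega$. The complex in parentheses becomes the Koszul complex of $r-s$ annihilation operators and $s$ creation operators, in separate variables. On Schwartz functions, an annihilation operator is onto with one-dimensional kernel, and a creation operator is injective with one-dimensional cokernel. So the cohomology is a line $\mathcal L'_b$ in degree $s$. By Grauert's theorem, $Rq_{2*}\bar{\mathcal E}$ is a vector bundle in degree $s$, smoothly isomorphic to $\hat E\otimes\mathcal L'$.

Its $\bar\partial$-operator in a direction $X\in T^{0,1}\hat S$ is induced by the covariant Lie derivative along any $(0,1)$-lift of $X$. Choose the lift in $\Delta$. It preserves $\theta$ and every $\Theta_\psi$, so it acts by
$$e\otimes\Psi\mapsto\nabla_Xe\otimes\Psi+e\otimes\partial_X\Psi.$$
Here $\partial_X$ is the flat derivative. It is defined on the Koszul complex because $W^{0,1}$ is a holomorphic subbundle of the flat bundle $W_{\mathbb C}$. The second term thus gives $\mathcal L'$ a holomorphic structure depending only on the type. Take $\mathcal L=\mathcal L'\otimes\Lambda^k(N^{0,1})^*$. ∎

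In the setting of Corollary 4.2, it follows that the Fourier–Mukai transform of a $BAA$-brane, shifted and tensored with $\mathcal L^{-1}$, carries a canonical hyperholomorphic connection.

### 4.4. Charges

Suppose that $B$ is compact, that $C\subset B$ is a closed submanifold with normal bundle $\nu$, and that $\nu$, $V$ and $V_S$ are oriented. For an oriented real bundle $A$, let $\mathfrak w(A)$ be the $\pm1$-valued gerbe of its local spin structures.

A *Freed–Witten brane* [FW] is a brane twisted by $a=\mathfrak w(\nu\oplus V/V_S)$, the gerbe of the normal bundle of $S$. Its charge is the pushforward $[S,E]\in K^*(M,\mathcal G)$ of the class of $E$.

The normal bundle of $\hat S$ is $\nu\oplus N^*$. Since $V\cong V/V_S\oplus W\oplus N$, we have
$$a\epsilon\cong\mathfrak w(V)\,\mathfrak w(\nu\oplus N^*).$$
So the dual is a Freed–Witten brane for $\hat{\mathcal G}\otimes\mathfrak w(V)$. This gerbe is exactly the target of the T-duality isomorphism of [Ba],
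$$\mathsf T=\hat p_!\big(p^*(\cdot)\otimes\mathcal P\big):K^*(M,\mathcal G)\to K^{*-\operatorname{rk}V}\big(\hat M,\hat{\mathcal G}\otimes\mathfrak w(V)\big),$$
where $p$ and $\hat p$ are the projections of $M\times_B\hat M$.

**Theorem 4.5.** *We have $\mathsf T[S,E]=\pm[\hat S,\hat E]$, with a sign determined by the dimensions and the orientation conventions.*

*Proof.* Pushforward in twisted K-theory is functorial, and it satisfies base change and the projection formula. For an embedding it is given by the Thom class, and for a fibre bundle by the index of the fibrewise Dirac operators [CS, CW]. It therefore suffices to consider the Dirac family $D$ of $S\times_C\hat M\to\hat M|_C$ with coefficients in $\mathcal E$. We must show that its index is the pushforward of $\hat E$ from $\hat S$.

Choose a metric on $V_S=N\oplus W$ that makes the sum orthogonal and is compatible with $\omega$ on $W$. Then $D=D_N+D_W$, and the two terms anticommute. The joint eigenvalues of the operators $\nabla_n/2\pi i$, $n\in N$, are the lifts $\zeta\in N^*$ of $\eta(\hat x)$. By the Stone–von Neumann theorem, the corresponding eigenspace is $\hat E_\zeta\otimes\mathfrak F$ for some space $\hat E_\zeta$. For $\zeta=0$, this space is $\hat E_{\hat x}$.

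On this eigenspace, $D_N$ is $2\pi i$ times Clifford multiplication by $\zeta$. The operator $D_W$ acts only on $\mathfrak F\otimes\mathbb S(W)$, where $\mathbb S$ denotes spinors. It is the Dirac operator of the harmonic oscillator, so it has discrete spectrum and kernel
$$\mathbb C\psi_0\otimes\big(\det W^{1,0}\big)^{-1/2}.$$
The double cover of $U(r)$ acts on $\psi_0$ through $(\det W^{1,0})^{1/2}$. It therefore acts trivially on this kernel. Under the identification $\epsilon\cong\mathfrak w(W)$, the kernel is the trivial line bundle.

Since $D^2=4\pi^2|\zeta|^2+D_W^2$, the operator $D$ is invertible away from $\hat S$. On a small tubular neighbourhood $\{|\zeta|<\varepsilon\}$ of $\hat S$, the lowest eigenvalue of $D^2$ is isolated. Its eigenspaces form the bundle $\hat E_\zeta\otimes\mathbb S(N)$, on which $D$ is Clifford multiplication by $\zeta$ up to a constant. On the orthogonal complement $D$ is invertible. By excision, the index is $\hat E$ times the Thom class of $N^*$, as required. ∎

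## 5. The twist and the invariance condition

We first show that the twist is a true obstruction. We then discuss the conditions in Definition 2.4.

### 5.1. The twist

For a rank one brane in the setting of [Si], our local duals are the ones constructed there. Indeed, let $Z\subset Y|_{U_i}$ be a leaf of $\Delta$. By [Si, §7.2.2], the direct image on $\hat S$ of the fibrewise flat sections of $\mathcal E_i|_Z$ is $\hat L^{\oplus d_\omega}$, where $\hat L$ is her dual, of rank $d_\omega$.

Restricting a suitable $\Theta_\psi$ to $Z$ gives a non-zero parallel map $\hat E_i\to\hat L^{\oplus d_\omega}$. By Theorem 3.4(4), the parallel endomorphisms of $\hat E_i$ are scalars, so $\hat E_i$ is irreducible. Comparing ranks gives $\hat E_i\cong\hat L$.

**Proposition 5.1.** *Let $(S,E)$ be an untwisted rank one brane. Its local duals can be glued to an untwisted $\hat{\mathcal G}$-module if and only if the image of $w_2(W)$ in $H^2(C;U(1))$ vanishes.*

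*Proof.* Over $U_{ij}$ the parallel endomorphisms of $\hat E_i$ are constants. So any gluing maps differ from (3.5) by constants $u_{ij}\in U(1)$. They satisfy the cocycle condition exactly when $\epsilon$ is the coboundary of $u$. ∎

We use two facts about an oriented bundle of closed surfaces over a closed oriented surface $C$. Its signature is $\pm4\langle c_1(V),[C]\rangle$, where $V$ is the flat symplectic bundle of first homology groups of the fibres [At, Me]. For fibre genus at least three, every multiple of 4 occurs as a signature [Me].

Choose such a bundle over a connected $C$, with fibre genus three and signature 4. Let $\Gamma\subset V$ be the integral homology of the fibres, with intersection form $q$. Then $\langle w_2(V),[C]\rangle\ne0$. Set
$$M=V/\Gamma,\qquad\hat M=V^*/\Gamma^\vee,$$
with trivial gerbes and the global Poincaré bundle $\mathcal P$. Let $E$ be the pullback of $\mathcal P$ by $(\mathrm{id},q):M\to M\times_C\hat M$.

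This is a rank one brane with $S=M$, $\omega=2q$, $W=V$ and $d_\omega=8$. Its curvature $F$ vanishes on the zero section. Its local duals have rank 8 and curvature $\hat F\cdot\mathrm{Id}$.

**Theorem 5.2.** *Every vector bundle on $\hat M$ with a unitary connection of curvature $\hat F\cdot\mathrm{Id}$ has rank divisible by 16. In particular, the local duals of $E$ do not glue.*

*Proof.* Such a bundle is an untwisted brane, since $\hat N=0$. By Theorem 3.4, its dual is an $\epsilon$-twisted bundle on $M$ with curvature $F\cdot\mathrm{Id}$, whose rank $m$ is one eighth of the given rank.

Restrict this dual to the zero section and take the determinant. The result is a flat $\epsilon^m$-twisted line bundle on $C$. So $\epsilon^m$ is trivial in $H^2(C;U(1))=U(1)$. The class of $\epsilon$ is $-1$, and hence $m$ is even. ∎

This example satisfies the hypotheses of the main theorem of [Si, §7.3.3]. The local duals are isomorphic on overlaps, as is shown there, but the isomorphisms cannot be chosen to satisfy the cocycle condition. Part 3 of that theorem holds after twisting by $w_2(W)$, and Proposition 5.1 says exactly when the twist can be removed.

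### 5.2. Invariance

Say that a module $E$ has *invariant curvature* if $F_E(X,X')$ is parallel along the fibres for all invariant vector fields $X,X'$. No part of the curvature is assumed to be scalar. Such modules reduce to branes as follows.

**Proposition 5.3.** *Let $E$ be a module with invariant curvature on an affine torus subbundle $S$. There are an open dense set $C^\circ\subset C$ and a covering $C'\to C^\circ$ with finite fibres such that $E|_{C^\circ}$ is the direct image of branes over the components of $C'$. If $E$ satisfies (B1), for example if it is projectively flat, one may take $C^\circ=C$.*

*Proof.* Work locally, and write $\mathsf F=F(E_i)$. Let $\mathcal A$ be the algebra of endomorphisms that are parallel along the fibres. It contains all components of $\mathsf F$. It commutes with $\mathsf F(v,v')$ and with $R(v)$, for flat sections $v,v'$ of $V_S$.

By the Bianchi identity, the commuting endomorphisms $\mathsf F(v,v')$ are parallel on $S$. Passing to their joint eigenbundles, we may assume that they are scalars $\omega(v,v')$. The form $\omega$ is rational, so
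$$\Gamma_\omega=\{\lambda\in\Gamma_S\mid\omega(\lambda,\Gamma_S)\subset\mathbb Z\}$$
has finite index in $\Gamma_S$ and contains $\Gamma_N$. For $\lambda\in\Gamma_\omega$, equation (2.2) shows that $h_\lambda$ is a scalar function times a central element of $\mathcal A$.

The number of joint eigenspaces of these $h_\lambda$ is bounded and lower semicontinuous. It is therefore locally constant on an open dense set. There the eigenprojections $\Pi$ are smooth and central in $\mathcal A$. For invariant $X$,
$$\nabla_v\nabla_X\Pi=2\pi i[\mathsf F(v,X),\Pi]=0.$$
So $\nabla_X\Pi$ lies in $\mathcal A$ and commutes with $\Pi$. Differentiating $\Pi^2=\Pi$ now gives $\nabla\Pi=0$.

On the image of $\Pi$, each $h_\lambda$ with $\lambda\in\Gamma_\omega$ is scalar. This gives (B2), and by (2.2) it also gives (B1). The eigenbundles do not depend on $i$, and they define the covering.

If (B1) holds from the start, then by (2.2) each $h_\lambda$ is locally a scalar function times a parallel endomorphism. The number of eigenspaces is then constant. ∎

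Thus Theorem 3.4 applies, after a finite covering of the base, to every T-dualizable brane of any rank in the sense of [Si]. Conversely, invariance is forced by T-duality.

**Proposition 5.4.** *Let $(S,F)$ and $(\hat S,\hat F)$ be generalized branes that are fibre bundles over $C$ with compact connected fibres. Suppose that $T\tau_x=\hat\tau_{\hat x}$ whenever $x$ and $\hat x$ lie over the same point. Then $S$ is an affine torus subbundle and $F$ is invariant.*

*Proof.* Fix $\hat x\in\hat S_b$. Since $T$ commutes with translations, the spaces $\tau_x=T^{-1}\hat\tau_{\hat x}$, $x\in S_b$, are translates of each other. In particular, $T_xS_b\subset V_b$ does not depend on $x$. So the compact connected fibre $S_b$ is an affine subtorus, and its lattice is locally constant in $b$. Translations by flat sections of $V_S$ preserve $S$ and $\tau$, and hence preserve $F$. ∎

**Example 5.5.** Give $M=\mathbb R^2_y\times T^2_x$ its flat hyperkähler structure, with $I$ preserving both factors. The function $g=e^{2\pi y_1}\cos 2\pi x_1$ is harmonic. So $F=dd^c_Ig$ is anti-self-dual, and is the curvature of a hyperholomorphic connection on the trivial line bundle. It is non-zero and has fibre average zero, so it is not invariant. This $BBB$-brane therefore has no T-dual in the sense of Proposition 5.4, and Corollary 4.2 cannot be extended to all $BBB$-branes in that sense.

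## 6. Conclusions

**Non-invariant branes and singular fibres.** The results concern smooth torus fibres and invariant branes. Example 5.5 shows that a duality for all branes would need dual objects more general than generalized submanifolds. We also do not extend the dual across the set $C\setminus C^\circ$ of Proposition 5.3, where the sheets of the covering meet.

**Morphisms.** Theorem 4.3 compares morphisms between branes with the same support and the same vertical curvature. In the holomorphic case, Theorem 4.4 reduces the comparison for arbitrary pairs of branes to the Fourier–Mukai functor. We do not construct morphism spaces between general $A$-branes of different types.

## References

[AP] D. Arinkin and A. Polishchuk, *Fukaya category and Fourier transform*, arXiv:math/9811023.

[At] M. F. Atiyah, *The signature of fibre-bundles*, in Global Analysis, Univ. Tokyo Press, 1969, 73–84.

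[Ba] D. Baraglia, *Topological T-duality for torus bundles with monodromy*, Rev. Math. Phys. 27 (2015), 1550008.

[BCRR] D. Benson, C. Campagnolo, A. Ranicki and C. Rovi, *Cohomology of symplectic groups and Meyer's signature theorem*, Algebr. Geom. Topol. 18 (2018), 4069–4091.

[BEM] P. Bouwknegt, J. Evslin and V. Mathai, *T-duality: topology change from H-flux*, Comm. Math. Phys. 249 (2004), 383–415.

[BMP] U. Bruzzo, G. Marelli and F. Pioli, *A Fourier transform for sheaves on real tori, II*, J. Geom. Phys. 41 (2002), 312–329.

[CG] G. R. Cavalcanti and M. Gualtieri, *Generalized complex geometry and T-duality*, CRM Proc. Lecture Notes 50 (2010), 341–365.

[CLLSY] K. Chan, N. C. Leung, Q. Li, Y.-H. Suen and Y. Yau, *Brane quantization and SYZ mirror symmetry*, arXiv:2604.26292.

[CLZ] K. Chan, N. C. Leung and Y. Zhang, *SYZ transformation for coisotropic A-branes*, Adv. Theor. Math. Phys. 22 (2018), 509–564.

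[CS] A. Connes and G. Skandalis, *The longitudinal index theorem for foliations*, Publ. RIMS 20 (1984), 1139–1183.

[CW] A. L. Carey and B.-L. Wang, *Thom isomorphism and push-forward map in twisted K-theory*, J. K-Theory 1 (2008), 357–393.

[DMS] T. C. De Fraja, V. E. Marotta and R. J. Szabo, *Generalised complex and spinor relations*, arXiv:2603.10819.

[Fo] G. B. Folland, *Harmonic Analysis in Phase Space*, Princeton Univ. Press, 1989.

[FW] D. S. Freed and E. Witten, *Anomalies in string theory with D-branes*, Asian J. Math. 3 (1999), 819–851.

[GJK] J. F. Glazebrook, M. Jardim and F. W. Kamber, *A Fourier–Mukai transform for real torus bundles*, J. Geom. Phys. 50 (2004), 360–392.

[Gu] M. Gualtieri, *Branes on Poisson varieties*, in The Many Facets of Geometry, Oxford Univ. Press, 2010, 368–394.

[KW] A. Kapustin and E. Witten, *Electric-magnetic duality and the geometric Langlands program*, Commun. Number Theory Phys. 1 (2007), 1–236.

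[Me] W. Meyer, *Die Signatur von Flächenbündeln*, Math. Ann. 201 (1973), 239–264.

[MNN] D. Mumford, with M. Nori and P. Norman, *Tata Lectures on Theta III*, Birkhäuser, 1991.

[Mu] S. Mukai, *Fourier functor and its application to the moduli of bundles on an abelian variety*, Adv. Stud. Pure Math. 10 (1987), 515–550.

[Po] A. Polishchuk, *Symplectic biextensions and a generalization of the Fourier–Mukai transform*, Math. Res. Lett. 3 (1996), 813–828.

[Si] M. A. Sisák, *T-dual branes on hyperkähler manifolds*, PhD thesis, Institute of Science and Technology Austria, 2024, arXiv:2410.22027.

[Wa] K. Waldorf, *Geometric T-duality: Buscher rules in general topology*, arXiv:2207.11799.
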